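\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\title{Approximation by $\Delta$-convex functions without renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cepedello Boiso's theorem that the superreflexive spaces are exactly those on which Lipschitz functions can be approximated, uniformly on bounded sets, by differences of convex functions bounded on bounded sets. The approximants are differences of two convex envelopes, built directly from the heights of dyadic trees. No uniformly convex norm is used or constructed, even for uniform approximation on the whole space.
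\end{abstract}

\maketitle

\section{Introduction and Notations}

By a \emph{$\Delta$-convex} function on a real Banach space $X$ we mean a function $c-d$ with $c$ and $d$ convex and continuous. This note gives an elementary proof of the main theorem of \cite{C1}.

\begin{theorem}[Cepedello Boiso]
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is superreflexive.
\item[(ii)] For each Lipschitz $f:X\to\mathbb R$ there are continuous convex functions $c_n,d_n$ on $X$, each bounded on bounded sets, such that $c_n-d_n\to f$ uniformly on bounded sets.
\end{enumerate}
\end{theorem}

The theorem also appears in \cite[Theorem 4.21]{BL} and \cite[Theorem 5.1.25]{BV}. It has been extended to convex sets and to individual functions in \cite{R}, \cite{GaR}, \cite{LR} and \cite{GrR}. As far as we know, the earlier proofs of (i)$\Rightarrow$(ii) all have two stages. First one obtains an equivalent norm with a uniform convexity property, from the theorems of Enflo \cite{E} and Pisier \cite{P} or from a variant of them. Then one studies an infimal convolution built on that norm. Most of the work lies in the first stage.

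We omit both stages. The heights of trees give a function $g$, in general neither convex nor continuous, and we check that
\[
f\ \approx\ (\text{convex envelope of } g+f)-(\text{convex envelope of } g).
\]
The reason is that both envelopes can be computed at $x$ from points close to $x$, and at such points $f$ is almost constant (Theorem 1). Taking maxima then gives uniform approximation on all of $X$ (Corollary 3), for which \cite{C1} uses Pisier's theorem. We do not recover the statements of \cite{C1} about its particular convolution formulas, such as their rate of convergence.

The closest earlier work is that of Grelier and Raja. The use of an exponential of the tree height is theirs \cite[Section 4]{GrR}, and so is the localization of convex envelopes by passing to midpoints \cite[Proposition 3.5]{GrR}. They go on to prove that the envelope inherits uniform convexity, and to turn it into a norm. What we add is that localizing for $g$ and $g+f$ at once already finishes the proof, and that with equal weights the localization takes a few lines. Convex envelopes of $f+n\|\cdot\|^2$ and of related functions are familiar from Lasry--Lions regularization, where a good norm is given in advance; see \cite{LL}, \cite{St} and \cite{C2}.

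For (ii)$\Rightarrow$(i) we keep the idea of \cite{C1}: take the distance to alternate levels of a tree, and use the convexity of $c$ and $d$ in turn. As in \cite[Section 3]{LR}, the levels are block averages of a James sequence. A single functional separates each point from the other levels and from all the earlier trees. This removes the quotient spaces, the liftings and Stegall's theorem from the argument of \cite{C1}, and still gives its constant $\frac14$ on the unit ball (Theorem 4).

We write $B_X$ for the closed unit ball and $\omega_f(t)=\sup\{|f(x)-f(y)|:\|x-y\|\le t\}$ for the modulus of continuity of $f$ on its domain. The space $X$ is \emph{superreflexive} if every Banach space finitely representable in $X$ is reflexive. An \emph{$\eps$-tree of height $n\ge0$} is a family $(x_s)$, indexed by the binary words of length at most $n$, such that
\[
x_s=\tfrac12(x_{s0}+x_{s1})\quad\text{and}\quad\|x_{s0}-x_{s1}\|\ge\eps\qquad(|s|<n).
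\]
Its \emph{root} is $x_\varnothing$. Superreflexivity enters only through two classical facts of James \cite{J1}, \cite{J2}.
\begin{enumerate}
\item[(A)] If $X$ is superreflexive and $\eps>0$, the $\eps$-trees contained in a given ball have bounded heights.
\item[(B)] If $X$ is not superreflexive, then for all $0<\theta<1$ and $n\ge1$ there are $x_1,\dots,x_n\in B_X$ and $x_1^*,\dots,x_n^*\in B_{X^*}$ with $x_i^*(x_j)=\theta$ for $i\le j$ and $x_i^*(x_j)=0$ for $i>j$.
\end{enumerate}

\begin{remark}
Fact (A) is the hypothesis from which Enflo's proof starts. Both facts are close to the definition, as their standard proofs show.

If (A) fails, an ultrapower of $X$ contains a bounded infinite $\eps$-tree. The ultrapower is reflexive, so its bounded sets are dentable \cite[Chapter 5]{BL}: some open half-space meets the tree in a nonempty set of diameter less than $\eps/2$. This is impossible, since a half-space containing $x_s$ contains $x_{s0}$ or $x_{s1}$.

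For (B), take a nonreflexive $Y$ finitely representable in $X$, a number $\theta<\theta'<1$, and $y^{**}\in Y^{**}$ with $\|y^{**}\|<1$ and $\dist(y^{**},Y)>\theta'$. Choose alternately $y_k^*\in B_{Y^*}$ vanishing at $y_1,\dots,y_{k-1}$ with $y^{**}(y_k^*)=\theta'$ (Hahn--Banach), and $y_k\in B_Y$ with $y_i^*(y_k)=\theta'$ for $i\le k$ (Helly). Embed the span of $y_1,\dots,y_n$ in $X$ with distortion at most $\theta'/\theta$, then rescale and extend the functionals.
\end{remark}

\section{The positive results}

\begin{theorem}
Let $B$ be a ball in a superreflexive space $X$ and let $\eps>0$. For $x\in B$ let $h(x)$ be the greatest height of an $\eps$-tree in $B$ with root $x$. Put
\[
N=\max_B h,\qquad g=3\cdot2^{N-h},\qquad K=2^{N+2}/\eps .
\]
For $u:B\to[0,\infty)$ and $x\in X$ define
\begin{equation}\label{env}
\widehat u(x)=\inf\Big\{\frac1n\sum_{i=1}^n u(y_i)+K\Big\|x-\frac1n\sum_{i=1}^n y_i\Big\| \;:\; n\ge1,\ y_1,\dots,y_n\in B\Big\}.
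\end{equation}
Then for every $f:B\to[0,1]$ the functions $c=\widehat{g+f}$ and $d=\widehat g$ are convex and Lipschitz on $X$, and
\[
|f-(c-d)|\le\omega_f(2\eps)\quad\text{on }B.
\]
\end{theorem}

\begin{remark}
This proves (i)$\Rightarrow$(ii) in Theorem 0. Indeed, a uniformly continuous function on a ball is bounded, so an affine change of its values brings them into $[0,1]$. Hence, if $f$ is Lipschitz on $X$, or only uniformly continuous on bounded sets, there are convex Lipschitz functions $c_n,d_n$ on $X$ with $|f-(c_n-d_n)|\le1/n$ on $nB_X$.
\end{remark}

\begin{proof}[Proof of Theorem 1]
The number $N$ is finite by (A). Call the expression minimized in \eqref{env} the \emph{cost} at $x$ of the list $y_1,\dots,y_n$. Each cost is a nonnegative $K$-Lipschitz function of $x$, and therefore so is $\widehat u$. Given a list for $x$ and a list for $x'$, repeat them until they have the same length, and concatenate them. The cost of the result at $\frac12(x+x')$ is at most the mean of the two costs. So $\widehat u$ is midpoint convex and, being continuous, convex.

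From now on $u$ is either $g$ or $g+f$. Thus $0\le u\le3\cdot 2^N+1\le K\eps$.

\begin{claim}
For $x\in B$, the infimum in \eqref{env} may be restricted to the lists with $\|y_i-x\|\le2\eps$ for all $i$.
\end{claim}

\begin{proof}[Proof of Claim 1.1]
Let $y,z\in B$ satisfy $\|y-z\|\ge\eps$, and let $m$ be their midpoint. Joining trees of height $\min\{h(y),h(z)\}$ rooted at $y$ and $z$ shows that $h(m)\ge1+\min\{h(y),h(z)\}$. So one of $g(y),g(z)$ is at least $2g(m)$, and the other is at least $3$. Since $0\le f\le1$,
\begin{equation}\label{gain}
u(y)+u(z)\ \ge\ 2g(m)+3\ \ge\ 2u(m)+1 .
\end{equation}

Now take any list, and let $\bar y$ be its mean. As long as two of its entries are at distance at least $\eps$, replace both by their midpoint. This keeps $n$ and $\bar y$, and by \eqref{gain} it lowers the nonnegative number $\sum_i u(y_i)$ by at least $1$. So the process stops. The final list costs no more than the first, and all its entries are within $\eps$ of each other, hence within $\eps$ of $\bar y$.

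If $\|x-\bar y\|\le\eps$, this list is of the required kind. Otherwise its cost exceeds $K\eps\ge u(x)$, and the list with the single entry $x$ is cheaper.
\end{proof}

For a list as in the claim, the cost for $g+f$ minus the cost for $g$ is $\frac1n\sum_i f(y_i)$, which is within $\omega_f(2\eps)$ of $f(x)$. Taking infima over these lists gives $|c(x)-d(x)-f(x)|\le\omega_f(2\eps)$.
\end{proof}

The rest of this section is not needed for Theorem 0. It shows that approximation on balls implies approximation on the whole space, in every Banach space. The patching is in the spirit of Hartman \cite{H}; see also \cite{VZ}.

\begin{proposition}
Let $f:X\to\mathbb R$ and $\eta>0$. Suppose that for each integer $k\ge0$ there are convex Lipschitz functions $c_k,d_k$ on $X$ with $|f-(c_k-d_k)|\le\eta$ on $(k+2)B_X$. Then there are convex functions $c,d$ on $X$, Lipschitz on bounded sets, with $|f-(c-d)|\le\eta$ on $X$.
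\end{proposition}

\begin{proof}[Proof of Proposition 2]
On the set where $\big|\|x\|-k\big|\ge1$, any Lipschitz function is bounded in absolute value by a multiple of $\big|\|x\|-k\big|$. So, successively for $k=1,2,\dots$, we may add the same large multiple of $\|x\|-k$ to $c_k$ and $d_k$ and arrange that
\begin{align}
c_k\le c_{k-1},\quad d_k\le d_{k-1}&\qquad\text{where }\|x\|\le k-1,\label{inner}\\
c_k\ge c_{k-1},\quad d_k\ge d_{k-1}&\qquad\text{where }\|x\|\ge k+1.\label{outer}
\end{align}
Put $c=\sup_k c_k$ and $d=\sup_k d_k$. By \eqref{inner}, only the indices $k\le n$ matter on $nB_X$. Hence $c$ and $d$ are finite, convex, and Lipschitz on bounded sets.

Fix $x$. By \eqref{outer}, the indices with $k+2<\|x\|$ may be dropped from both suprema at $x$. Every remaining index satisfies $|c_k(x)-d_k(x)-f(x)|\le\eta$, and this inequality passes to the suprema.
\end{proof}

Theorem 1 and Proposition 2 give the following statement, which includes the approximation results of \cite[Corollaries 5 and 6]{C1}.

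\begin{corollary}
Let $X$ be superreflexive and let $f:X\to\mathbb R$ be uniformly continuous on bounded sets. Then $f$ is a uniform limit on $X$ of differences of convex functions that are Lipschitz on bounded sets.
\end{corollary}

\section{The negative results}

The next theorem is \cite[Theorem 8]{C1}. It gives (ii)$\Rightarrow$(i) and so completes the proof of Theorem 0.

\begin{theorem}
If $X$ is not superreflexive, there is a $1$-Lipschitz $f:X\to\mathbb R$ such that $\sup_{B_X}|f-(c-d)|\ge\frac14$ whenever $c$ and $d$ are convex and bounded on $B_X$.
\end{theorem}

\begin{proof}[Proof of Theorem 4]
For integers $q\ge2$ let $\delta_q=\frac12(1-\frac1q)^2$. These numbers increase to $\frac12$. We use the following claim, which is proved below.

\begin{claim}
Given $q\ge2$ and a finite set $F\subset B_X$, there are nonempty finite sets $A_0,\dots,A_{2q}\subset B_X$ such that
\begin{enumerate}
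\item[(a)] $A_{k+1}\subset\conv A_k$ for $0\le k<2q$;
\item[(b)] $\|a-b\|\ge\delta_q$ whenever $a\in A_k$ and $b\in F\cup\bigcup_{l>k}A_l$.
\end{enumerate}
\end{claim}

Apply the claim for $q=2,3,\dots$ in turn, taking for $F$ the union of all the sets already chosen, and call the resulting sets $A_k^q$. Let $f$ be the distance to the union of all the $A_k^q$ with $k$ even. Then $f=0$ on $A_k^q$ for even $k$. By (b), and because $(\delta_q)$ increases, $f\ge\delta_q$ on $A_k^q$ for odd $k$.

Let $c,d$ be convex and bounded on $B_X$, and let $\eta=\sup_{B_X}|f-(c-d)|$. Fix $q$, and let $s_k$ and $t_k$ be the maxima of $c$ and $d$ on $A_k^q$. By (a), both sequences are nonincreasing. Hence for odd $k$
\[
s_{k-1}\ \ge\ s_k\ \ge\ t_k+\delta_q-\eta\ \ge\ t_{k+1}+\delta_q-\eta\ \ge\ s_{k+1}+\delta_q-2\eta .
\]
Summing over $k=1,3,\dots,2q-1$ gives
\[
q(\delta_q-2\eta)\le s_0-s_{2q}\le2\sup_{B_X}|c|.
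\]
Divide by $q$ and let $q\to\infty$ to get $\eta\ge\frac14$.
\end{proof}

\begin{proof}[Proof of Claim 4.1]
Put $\theta=1-\frac1q$ and $m=q^{2q}$. Apply (B) with a very large $n$. The vectors $(x_i^*(b))_{b\in F}$ lie in the cube $[-1,1]^F$, so by the pigeonhole principle $m+1$ of them lie in one box of side $\theta/q$. Keep only these indices and renumber them $1,\dots,m+1$ in increasing order. The relations in (B) still hold, and
\begin{equation}\label{box}
|x_i^*(b)-x_j^*(b)|\le\theta/q\qquad(b\in F,\ 1\le i,j\le m+1).
\end{equation}
For a nonempty interval $I=\{i,\dots,j-1\}\subset\{1,\dots,m\}$ put
\[
a_I=\frac1{|I|}\sum_{r\in I}x_r\in B_X,\qquad \varphi_I=\tfrac12(x_i^*-x_j^*)\in B_{X^*},
\]
and let $A_k=\{a_I:|I|=q^k\}$. Splitting an interval into $q$ equal parts proves (a).

For (b), note that $\varphi_I(x_r)$ equals $\theta/2$ if $r\in I$ and $0$ otherwise. Hence $\varphi_I(a_I)=\theta/2$, while $\varphi_I(b)\le\theta/(2q)$ if $b=a_J$ with $|J|\ge q|I|$. By \eqref{box}, the same bound holds for $b\in F$. In both cases
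\[
\|a_I-b\|\ge\varphi_I(a_I-b)\ge\frac\theta2\Big(1-\frac1q\Big)=\delta_q .\qedhere
\]
\end{proof}

\end{document}
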